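\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{guess}[theorem]{Guess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator*{\osc}{osc}

\title{On the well-posedness of Kac's particle systems\\ with singular collision kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

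\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Kac's system of $N$ velocities in $\R^d$, $d\ge3$, for the Landau equation and for the
Boltzmann equation without cutoff, when a pair interacts at the singular rate $|v_i-v_j|^\gamma$,
$\gamma<0$. The question is whether this system is well defined if the kernel is not regularised.
We show that it is, for every $\gamma<0$: started from distinct velocities, it exists for all times,
it is unique in law, and no two velocities ever coincide. For the Landau system, including the Coulomb
case, we obtain a unique strong solution, and we prove that the dynamics extends in a unique way to a
Feller diffusion started from \emph{any} configuration. Its master equation thus has exactly one
solution for every initial probability measure.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

Fix integers $N\ge3$, $d\ge3$ and a real number $\gamma<0$. For a configuration
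$v=(v_1,\dots,v_N)\in\R^{dN}$, write $z_{ij}:=v_i-v_j$. We call \emph{$(i,j)$-rotation} a map which
applies an element of $SO(d)$ to $z_{ij}$ and leaves $v_i+v_j$ and the other velocities unchanged.
These maps are linear isometries of $\R^{dN}$ which preserve the momentum $\sum_iv_i$ and the energy
$|v|^2$. They are generated by the vector fields
\[
X_{ij}^{kl}:=z_{ij}^kD_{ij}^l-z_{ij}^lD_{ij}^k\,,\qquad D_{ij}:=\nabla_{v_i}-\nabla_{v_j}\,,\qquad 1\le k<l\le d\,.
\]
Kac's particle system is, formally, the Markov process with generator
\begin{equation}\label{eq:gen}
\cL f:=\frac1N\sum_{i<j}|z_{ij}|^\gamma\,Q_{ij}f\,,
\end{equation}
where $Q_{ij}$ is one of the two following operators.

In the \emph{Boltzmann case}, $Q_{ij}f:=\int(M^\theta_{ij}f-f)\,\beta(\dd\theta)$. Here
$M_{ij}^\theta f(v)$ is the average of $f$ over the images of $v$ under $(i,j)$-rotations in which
$z_{ij}$ has been deflected by the angle $\theta$, and $\beta$ is any measure on $(0,\pi/2]$ with
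$\int\theta^2\beta(\dd\theta)<\infty$. (The restriction to $\theta\le\pi/2$ is the usual one for
indistinguishable particles.) For $d=3$, this covers the forces $r^{-s}$ with $2<s<5$, for which
$\gamma=\frac{s-5}{s-1}$.

In the \emph{Landau case}, $Q_{ij}:=\sum_{k<l}(X_{ij}^{kl})^2$, that is
\begin{equation}\label{eq:QL}
Q_{ij}=\big(|z_{ij}|^2I-z_{ij}\otimes z_{ij}\big):D_{ij}^2-2(d-1)\,z_{ij}\cdot D_{ij}\,.
\end{equation}
The corresponding stochastic equation is
\begin{equation}\label{eq:SDE}
\dd V^i_t=\frac2N\sum_{j\ne i}b(V_t^i-V_t^j)\,\dd t+\sqrt{\frac2N}\sum_{j\neq i}\sigma(V_t^i-V_t^j)\,\dd B^{ij}_t\,,
\end{equation}
where $b(z):=-(d-1)|z|^\gamma z$, $\sigma(z):=|z|^{1+\gamma/2}(I-z\otimes z/|z|^2)$, the
$(B^{ij})_{i<j}$ are independent Brownian motions in $\R^d$, and $B^{ji}:=-B^{ij}$.
The Coulomb case is $d=3$, $\gamma=-3$.

In both cases the coefficients are singular on the \emph{coincidence set}
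\[
\cA:=\bigcup_{i<j}\{v_i=v_j\}\,.
\]
For the Coulomb kernel, $b$ is an attraction of size $|z|^{-2}$ and $\sigma$ has size $|z|^{-1/2}$.
Our goal is to decide whether~\eqref{eq:gen} defines one, and only one, process.

\subsection{Some motivation and earlier work}

\paragraph{Kac's program.}
Kac~\cite{Kac} proposed to derive spatially homogeneous kinetic equations as the limit $N\to\infty$
of conservative random collisions. The Landau version of his master equation goes back to Balescu and
Prigogine, see Kiessling and Lancellotti~\cite{KL}. Propagation of chaos has recently been obtained for
singular kernels: by Feng and Wang~\cite{FW25,FW26} and Tabary~\cite{Tab} for the Landau equation up to
the Coulomb case, and by Fournier and Mischler~\cite{FM} for the Boltzmann equation with
$\gamma\in(-2,0)$.

\paragraph{The particle system itself.}
When $\gamma\in[0,1]$, equation~\eqref{eq:SDE} is well posed, see Carrapatoso~\cite{Car} for $\gamma=0$
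and Fournier and Guillin~\cite[Prop.~3]{FG}. For the Boltzmann system with hard potentials and no cutoff,
see Heydecker~\cite{Hey}. When $\gamma<0$, the difficulty has been bypassed in two ways. One can modify
the kernel near the origin, as in Miot, Pulvirenti and Saffirio~\cite{MPS} or
Tabary~\cite[Prop.~2.2]{Tab}. One can also work with solutions of the master equation rather than with
trajectories, as in~\cite{FW25,FM}. This leaves the question of whether the model is canonical: can two
velocities meet, and can different approximations, or different weak solutions, lead to different
dynamics? To our knowledge, it has not been answered for these kernels.

\paragraph{Coincidences in other singular systems.}
The variance of a group of particles is a natural quantity to monitor. Fournier and Tardy~\cite{FT}
relate it to squared Bessel processes in the Keller--Segel system. For a deterministic, score-based
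particle approximation of the Landau equation, Kim, Lee and Son~\cite[Prop.~4.2]{KLS} exclude coincidences
by observing that the forces internal to a group do not change its variance. We use the same
cancellation. In their setting the external field is Lipschitz, whereas here each particle receives its
own noise, which immediately separates equal velocities and could also bring them together.

\subsection{Main results: existence and uniqueness without regularisation}

Let $\cD$ be the set of $f\in C_c^\infty(\R^{dN})$ with the following property: there is $\eps>0$ such
that, for all $i<j$, the function $f$ is invariant under $(i,j)$-rotations on $\{|z_{ij}|<\eps\}$.
For $f\in\cD$ we have $Q_{ij}f=0$ on $\{|z_{ij}|<\eps\}$, so that $\cL f$ is a continuous function with
compact support. We call \emph{solution} a c\`adl\`ag process $V$ in $\R^{dN}$ such that
$f(V_t)-\int_0^t\cL f(V_s)\dd s$ is a martingale for every $f\in\cD$.

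\begin{theorem}\label{thm:distinct}
Consider the Boltzmann or the Landau case, and let $x\notin\cA$. There is a solution started from $x$,
it is unique in law, and almost surely
\[
\inf_{t\le T}\,\min_{i<j}|V_t^i-V_t^j|>0\qquad\text{for all }T>0\,.
\]
In the Landau case, equation~\eqref{eq:SDE} has a pathwise unique global strong solution started from $x$.
\end{theorem}

In the Landau case, no condition on the starting point is needed.

\begin{theorem}\label{thm:all}
In the Landau case, for every $x\in\R^{dN}$ there is a solution started from $x$, and its law $\bbP_x$ is
unique. It is a Markov process with continuous paths, and $x\mapsto\bbP_x$ is weakly continuous.
Unless $x_1=\dots=x_N$, almost surely $V_t\notin\cA$ for all $t>0$.
\end{theorem}

A measurable family $(\nu_t)_{t\ge0}$ of probability measures solves the \emph{master equation} if
\begin{equation}\label{eq:master}
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(\cL f)\,\dd s\qquad\text{for all } f\in\cD,\ t\geq 0\,.
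\end{equation}
Let $\cS:=\{\sum_iv_i=0,\ |v|=1\}$, a sphere of dimension $n:=d(N-1)-1$, and let $\mu$ be its uniform
probability measure.

\begin{theorem}\label{thm:master}
Let $\nu_0$ be a probability measure on $\R^{dN}$. In the Boltzmann case, assume that $\nu_0(\cA)=0$.
\begin{itemize}
\item[(i)] Equation~\eqref{eq:master} has exactly one solution. It is the law of $V_t$, where $V$ is the
solution with initial law $\nu_0$.
\item[(ii)] Replace $|z|^\gamma$ in~\eqref{eq:gen} by smooth non-negative radial functions which converge
to it locally uniformly on $\R^d\setminus\{0\}$. Then the particle systems with initial law $\nu_0$
converge in law to $V$ in the Skorokhod space.
\item[(iii)] In the Landau case, there are $C,\lambda>0$, depending only on $N,d,\gamma$, such that
whenever $\nu_0(\cS)=1$,
\[
\Big\|\frac{\dd\nu_t}{\dd\mu}\Big\|_\infty\le Ct^{-n}\quad(0<t\le1)\,,\qquad
\Big\|\frac{\dd\nu_t}{\dd\mu}-1\Big\|_\infty\le Ce^{-\lambda t}\quad(t\ge1)\,.
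\]
\end{itemize}
\end{theorem}

\subsection{First comments and a guess}

\paragraph{About the notion of solution.}
Since $\cD\subset C_c^\infty$, any weak formulation of the master equation that allows smooth compactly
supported test functions implies~\eqref{eq:master}. Theorem~\ref{thm:master} therefore identifies all such
weak solutions with each other and with the limit of the regularised systems. No bound on the entropy,
the Fisher information or the moments is required. The condition $\nu_0(\cA)=0$ holds for independent
initial velocities with a non-atomic law.

\paragraph{About what is not covered.}
Our constants depend on $N$, and we do not treat $d=2$. We do not claim pathwise uniqueness from a point of
$\cA$. Finally, we have not proved the following.

\begin{guess}
For inverse power law forces, the Boltzmann system is also unique in law from every $x\in\cA$.
\end{guess}

\subsection{Organisation of the paper}

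\begin{itemize}
\item Section~\ref{sec:comments} explains why the singularity is harmless and records the identities
behind this.
\item Section~\ref{sec:prelim} recalls some facts on martingale problems, constructs the regularised
systems and outlines the strategy.
\item Section~\ref{sec:proof} contains the proofs. The oscillation estimate needed for
Theorem~\ref{thm:all} is proved separately, in Section~\ref{sec:osc}.
\item Appendices~\ref{app:fields} and~\ref{app:kohn} contain a computation of vector fields and a
subelliptic inequality.
\end{itemize}

\section{Various comments}\label{sec:comments}

\subsection{About groups of close velocities}\label{sec:groups}

Let $\pi$ be a partition of $\{1,\dots,N\}$. Write $i\sim j$ if $i,j$ are in the same block, and let $n_i$
be the size of the block of $i$. Let $H_\pi:=\{v: v_i=v_j\text{ if }i\sim j\}$, and let $y$ be the
projection of $v$ on $H_\pi^\perp$, so that $y_i$ is $v_i$ minus the mean velocity of its block. Set
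\[
R_\pi(v):=\operatorname{dist}(v,H_\pi)^2=|y|^2\,.
\]
If $i\sim j$, the $(i,j)$-rotations are isometries which fix $H_\pi$ pointwise. Hence
\begin{equation}\label{eq:inv}
\text{if $i\sim j$, they preserve $R_\pi$, and also $|v-x|^2$ for each $x\in H_\pi$.}
\end{equation}
Near a generic point of $H_\pi$, these are exactly the interactions with a singular rate.

Suppose now that $i\not\sim j$. Adding $\Delta\in\R^d$ to $v_i$ and subtracting it from $v_j$ changes $y$
into $y+J_{ij}\Delta$, where $J_{ij}$ is linear and
\begin{equation}\label{eq:J}
|J_{ij}\Delta|^2=\kappa_{ij}|\Delta|^2\,,\qquad\langle y,J_{ij}\Delta\rangle=(y_i-y_j)\cdot\Delta\,,\qquad
\kappa_{ij}:=2-\tfrac1{n_i}-\tfrac1{n_j}\,.
\end{equation}
In particular $|y_i-y_j|^2\le\kappa_{ij}R_\pi$. In the Landau case, \eqref{eq:QL} then gives
\begin{equation}\label{eq:QR}
\begin{split}
Q_{ij}R_\pi&=2(d-1)\kappa_{ij}|z_{ij}|^2-4(d-1)\,z_{ij}\cdot(y_i-y_j)\,,\\
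\sum_{k<l}(X_{ij}^{kl}R_\pi)^2&\le4\kappa_{ij}|z_{ij}|^2R_\pi\,.
\end{split}
\end{equation}
One may read $R_\pi(V_t)$ as a time-changed squared Bessel process with a varying dimension, a point of
view taken for instance in~\cite{BBT} for the joint zeros of Bessel processes. If we ignore the last term
in the first line, \eqref{eq:QR} says that this dimension is at least $d-1$. For $d=3$ this is the
critical value $2$, so the ignored term matters. We will see that it cancels to first order when summed
over pairs.

\subsection{About coinciding initial velocities}

If $x_1=x_2$, the other particles should separate the pair at a diffusive speed, with $|z_{12}|$ of order
$\sqrt t$. For the Coulomb kernel, the drift in~\eqref{eq:SDE} is then of order $1/t$ and is not integrable
at $t=0$. This heuristic explains why we state Theorem~\ref{thm:all} with the class $\cD$. It also shows
what has to be proved: the pair undergoes infinitely many rotations in any interval $(0,t)$, and we must
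check that the law of the result does not depend on how $x$ was approached.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Martingale problems}

Let $E$ be a compact metric space. Let $A$ be a linear operator on $C(E)$ whose domain is a dense
subalgebra containing the constants. Assume that $A1=0$ and that $Af(x)\le0$ when $f$ has a maximum at $x$.
We use the following facts about c\`adl\`ag solutions of the martingale problem for $A$. The numbers refer
to Chapter~4 of~\cite{EK}.
\begin{itemize}
\item[(M1)] A solution exists for every initial law (Thm.~5.4). If $V^m$ solves the problem for $A_m$, and
$A_mf\to Af$ uniformly for each $f$ in the domain of $A$, then $(V^m)$ is tight and its limit points solve
the problem for $A$ (Lem.~5.1 and Rem.~5.2).
\item[(M2)] If for every initial law the one-dimensional marginals are unique, then the solution is unique
in law and is Markov (Thm.~4.2).
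\item[(M3)] If the problem is well posed and $U$ is open, the problem stopped at
$\inf\{t: V_t\notin U\text{ or }V_{t-}\notin U\}$ has a unique solution (Thm.~6.1).
\item[(M4)] Every probability solution of $\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(Af)\dd s$ is the family of
marginals of a solution (Kurtz~\cite{Kur}; see also Thm.~9.17 and Prop.~9.19).
\end{itemize}
We also use that the conditional law of $V_{s+\cdot}$ given the past at time $s$ is almost surely a solution
started from $V_s$.

These facts apply to $\cL$ on the one-point compactification of $\R^{dN}$, with domain $\cD+\R$. Indeed,
$\cD$ is an algebra. By~\eqref{eq:inv}, it contains $\varphi(|v-x|^2)$ for every $x$ and every smooth
$\varphi$ vanishing outside a small enough neighbourhood of $0$. So it separates points, and $\cD+\R$ is
dense.

The class $\cD$ also contains the smooth compactly supported functions $f$ of the momentum and the energy.
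For these, $\cL f=\cL(f^2)=0$, so $f(V_t)$ is constant. Every solution therefore conserves momentum and
energy. In particular it stays in $\R^{dN}$, and it is constant if $x_1=\dots=x_N$. In all other cases, a
translation, a dilation and a linear change of time bring us to $x\in\cS$.
\emph{We now work on $\cS$}, and we set $\cO:=\cS\setminus\cA$. Note that $|z_{ij}|\le\sqrt2$ on $\cS$.

\subsection{The regularised systems}

\begin{lemma}\label{lem:smooth}
Let $A=\sum_{i<j}\Phi_{ij}Q_{ij}$, where $\Phi_{ij}\ge0$ is smooth on $\cS$ and invariant under
$(i,j)$-rotations. For $f\in C^\infty(\cS)$, the equation $\partial_tu=Au$, $u(0)=f$, has a solution in
$C^1(\R_+,C^\infty(\cS))$. The martingale problem for $A$ on $C^\infty(\cS)$ is well posed, and
$u(t,x)=\bbE_xf(V_t)$.
\end{lemma}

\begin{proof}
Fix $i<j$ and drop the indices. On each orbit of the $(i,j)$-rotations, $\Delta_0:=\sum_{k<l}(X^{kl})^2$ is
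four times the spherical Laplacian. By the Funk--Hecke formula, $M^\theta$ multiplies the harmonics of
degree $\ell$ by the normalised Gegenbauer polynomial $P_\ell(\cos\theta)$, and
$0\le1-P_\ell(\cos\theta)\le\theta^2\ell(\ell+d-2)$. So in both cases $Q=-\psi(-\Delta_0)$ on $L^2(\mu)$,
with $0\le\psi(s)\le Cs$. In particular $Q$ commutes with $\Phi$ and with $K:=(1-\Delta_\cS)^k$, $k\ge1$,
since these commute with the rotations. Also $\|Qu\|_{H^{2k-2}}\le C\|u\|_{H^{2k}}$. As $Q$ is symmetric
and non-positive,
\[
\langle K\Phi Qu,Ku\rangle=\tfrac12\big\langle(K^2\Phi+\Phi K^2)Qu,u\big\rangle
=\langle\Phi QKu,Ku\rangle+\tfrac12\big\langle[K,[K,\Phi]]Qu,u\big\rangle\le C_k\|Ku\|^2\,,
\]
because the double commutator is a differential operator of order at most $4k-2$.

The same bound holds, with the same constant, when $\psi$ is replaced by $\psi\wedge m$. The operator $A$
is then bounded on every $H^{2k}$. By Gronwall's lemma, the corresponding solutions and their time
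derivatives are bounded in every Sobolev space, uniformly in $m$ and locally uniformly in time. A limit
point as $m\to\infty$ provides $u$. For any solution $V$ of the martingale problem, $u(t-s,V_s)$ is a
martingale in $s\in[0,t]$. We conclude by (M1) and (M2).
\end{proof}

For $\eps\in(0,1)$, fix a smooth non-increasing function $\alpha_\eps$, constant near $0$, such that
\begin{equation}\label{eq:alpha}
\max(s,\eps)^\gamma\le\alpha_\eps(s)\le s^\gamma\qquad\text{for all }s>0\,.
\end{equation}
Let $\cL^\eps$ be the operator~\eqref{eq:gen} with $|z_{ij}|^\gamma$ replaced by $\alpha_\eps(|z_{ij}|)$, and
let $\bbP^\eps_x$ be the law given by Lemma~\ref{lem:smooth}. Set
\[
\cO_\eps:=\{v\in\cS:\min_{i<j}|z_{ij}|>\eps\}\,,\qquad
\tau_\eps:=\inf\{t: V_t\notin\cO_\eps\text{ or }V_{t-}\notin\cO_\eps\}\,.
\]
In the Landau case, $\bbP_x^\eps$ is the law of a diffusion with smooth coefficients. We then write
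\[
\Gamma^\eps(f,g):=\frac1N\sum_{i<j}\alpha_\eps(|z_{ij}|)\sum_{k<l}X_{ij}^{kl}f\,X_{ij}^{kl}g\,,
\]
and $\Gamma^\eps(f):=\Gamma^\eps(f,f)$. Since $X_{ij}^{kl}$ preserves $\mu$ and $|z_{ij}|$,
\begin{equation}\label{eq:ibp}
\int g\,\cL^\eps f\,\dd\mu=-\int\Gamma^\eps(f,g)\,\dd\mu\,,\qquad
\cL^\eps\varphi(f)=\varphi'(f)\cL^\eps f+\varphi''(f)\Gamma^\eps(f)\,.
\end{equation}

\subsection{General strategy of the proof}

Both main steps rest on~\eqref{eq:inv}. For Theorem~\ref{thm:distinct}, we show that $-\log R_\pi$ is
superharmonic up to a bounded error, as long as the blocks of $\pi$ stay apart. We then exclude the sets
$H_\pi$ one after the other, starting from the coarsest partitions.

For Theorem~\ref{thm:all}, we prove that $v\mapsto\int_0^T\bbE_vf(V_t)\dd t$ extends continuously to $\cA$,
by the method of De Giorgi and Moser~\cite{DG,Mos}. This method usually needs bounded coefficients, but it
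needs them only to control the energy of cut-off functions. By~\eqref{eq:inv}, cut-off functions centred at
$x\in\cA$ can be chosen so that the unbounded part of the operator does not act on them.

\section{Proof of the main results}\label{sec:proof}

\subsection{Distinct initial velocities: proof of Theorem~\ref{thm:distinct}}

For $1\le k\le N-1$, let $r_k(v)$ be the minimum of $R_\pi(v)^{1/2}$ over the partitions $\pi$ with $k$
blocks. On $\cS$ we have $r_1=1$ and $r_{N-1}=\min_{i<j}|z_{ij}|/\sqrt2$.

\begin{lemma}\label{lem:lyap}
Let $\pi$ have $k$ blocks, $2\le k\le N-1$. Let $\eta\in(0,1)$ and $\rho:=\eta/(30\sqrt N)$. Fix a smooth
non-increasing function $h$, equal to $-\log$ on $(0,\rho^2]$ and constant on $[4\rho^2,\infty)$. There is
a constant $C$ such that, for all $\eps\le\rho$ and $0<\delta\le\rho^2/4$, the function
$F:=h(R_\pi+\delta)$ satisfies
\[
\cL^\eps F\le C\qquad\text{on }\{r_{k-1}\ge\eta\}\,.
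\]
\end{lemma}

\begin{proof}
Write $R:=R_\pi$, $s:=\sqrt R$ and $S:=R+\delta$. Constants do not depend on $\eps,\delta,v$. The pairs with
$i\sim j$ do not contribute to $\cL^\eps F$, by~\eqref{eq:inv}. Neither do those with $\kappa_{ij}=0$,
by~\eqref{eq:J}. For the other pairs, $\frac12\le\kappa_{ij}\le2$.

\smallskip\noindent
\emph{Step 1: the remaining rates are bounded.}
Suppose that $s\le4\rho$, and let $w$ be the difference between the mean velocities of two blocks $I,I'$.
Merging these blocks increases $R$ by at most $N|w|^2$. Hence $R+N|w|^2\ge\eta^2$, which gives
$|w|\ge20\rho$. For $i\in I$, $j\in I'$ we have $z_{ij}=w+y_i-y_j$ and $|y_i-y_j|\le6\rho$, so
$|z_{ij}|\ge\rho$. The map $z\mapsto|z|^\gamma z$ is Lipschitz on the ball of radius $6\rho$ around $w$, and
$\sum_{i\in I,j\in I'}(y_i-y_j)=0$. Therefore
\begin{equation}\label{eq:cancel}
\Big|\sum_{i<j,\ i\not\sim j}|z_{ij}|^\gamma\,z_{ij}\cdot(y_i-y_j)\Big|\le CR\qquad\text{if }s\le4\rho\,.
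\end{equation}
If $s>4\rho$ and $|z_{ij}|<\rho$, an $(i,j)$-rotation moves $v$ by less than $\sqrt2\rho$, so it does not
change $F$. In all cases, only the pairs with $|z_{ij}|\ge\rho$ contribute, and their rate is
$|z_{ij}|^\gamma\le\rho^\gamma$. Note also that the first two derivatives of $F$ are bounded on
$\{s\ge\rho/4\}$.

\smallskip\noindent
\emph{Step 2: the Landau case.}
By Step 1 we may assume that $s<\rho/2$, so that $F=-\log S$ near $v$. By~\eqref{eq:QR} and $d\ge3$,
\[
Q_{ij}F\le-\frac{2(d-1)\kappa_{ij}|z_{ij}|^2}{S}+\frac{4\kappa_{ij}|z_{ij}|^2R}{S^2}
+4(d-1)\frac{z_{ij}\cdot(y_i-y_j)}S\le4(d-1)\frac{z_{ij}\cdot(y_i-y_j)}S\,.
\]
We conclude by~\eqref{eq:cancel}.

\smallskip\noindent
\emph{Step 3: the Boltzmann case.}
Fix a contributing pair and drop the indices from $z,J,\kappa,M^\theta$. A deflection by $\theta$ changes $y$
into $y+J\Delta$, where
\[
\Delta=m+\tfrac12|z|\sin\theta\;e\,,\qquad m:=-\sin^2(\theta/2)\,z\,,
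\]
and $e$ is uniform on the unit sphere of $z^\perp$. We have $|J\Delta|\le\theta$ and $|Jm|\le\theta^2/2$. So
the new value of $y$ is uniform on a sphere of dimension $d-2\ge1$, with centre $y+Jm$ and radius
$\frac12\sqrt\kappa|z|\sin\theta\ge\rho\theta/5$. We average over its great circles. On a plane, the function
$\zeta\mapsto\log(|\zeta|^2+a)$ is subharmonic for $a>0$, and its mean over any circle of radius $\varrho$ is
at least $\log\varrho^2$. Hence
\begin{equation}\label{eq:mean}
M^\theta(-\log S)\le-\log\max\big\{|y+Jm|^2+\delta\,,\ (\rho\theta/5)^2\big\}\,.
\end{equation}
Set $\theta_0:=\rho/20$. We distinguish four cases.
\begin{itemize}
\item If $\theta\ge\theta_0$, then $M^\theta F-F\le C$ by~\eqref{eq:mean}, because $-C\le h(t)\le C-\log t$
on $(0,2]$. These angles have finite $\beta$-measure.
\item If $\theta<\theta_0$ and $s\ge\rho/2$, Taylor's formula gives $|M^\theta F-F|\le C\theta^2$.
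\item If $5\sqrt S/\rho\le\theta<\theta_0$ and $s<\rho/2$, then $F=-\log S$ before and after the jump, and
$M^\theta F\le F$ by~\eqref{eq:mean}.
\item If $\theta<\min(\theta_0,5\sqrt S/\rho)$ and $s<\rho/2$, then again $F=-\log S$ before and after the
jump, and $|Jm|\le\sqrt S/8$. The number $t:=(2\langle y,Jm\rangle+|Jm|^2)/S$ satisfies $|t|\le\frac12$ and
$t^2\le C\theta^4/S\le C\theta^2$. Using~\eqref{eq:mean} and $-\log(1+t)\le-t+t^2$, we get
\[
M^\theta F-F\le2\sin^2(\theta/2)\,\frac{z_{ij}\cdot(y_i-y_j)}S+C\theta^2\,.
\]
\end{itemize}
The four cases do not depend on the pair. In the last one we may therefore sum over pairs, with weights
$|z_{ij}|^\gamma$, and~\eqref{eq:cancel} bounds the sum by $C\theta^2$. Since
$\int\theta^2\beta(\dd\theta)<\infty$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:nohit}
For $x\in\cO$ and $T>0$, we have $\bbP^\eps_x(\tau_\eps\le T)\to0$ as $\eps\downarrow0$.
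\end{proposition}

\begin{proof}
We show by induction on $k$ that
\begin{equation}\label{eq:induction}
\lim_{\eta\downarrow0}\ \limsup_{\eps\downarrow0}\ \bbP_x^\eps\Big(\inf_{t\le T}r_k(V_t)<\eta\Big)=0
\qquad\text{for all }T>0\,.
\end{equation}
The case $k=1$ is trivial, and the case $k=N-1$ implies the proposition. Assume~\eqref{eq:induction} for
$k-1$, and take $\pi,\eta,\delta,F$ as in Lemma~\ref{lem:lyap}. Let $\sigma:=\inf\{t:r_{k-1}(V_t)<\eta\}$ and
$\sigma':=\inf\{t:R_\pi(V_t)<\delta\}$. By optional stopping, for $\eps\le\rho$,
\[
\bbE_x^\eps F(V_{T\wedge\sigma\wedge\sigma'})\le h(R_\pi(x))+CT\,.
\]
Now $h$ is bounded below, and $F(V_{\sigma'})\ge-\log(2\delta)$. Hence
$\bbP_x^\eps(\sigma'\le T\wedge\sigma)\le C'/\log(1/2\delta)$, where $C'$ does not depend on $\eps,\delta$.
Summing over $\pi$, we obtain
\[
\bbP_x^\eps\Big(\inf_{t\le T}r_k(V_t)<\sqrt\delta\Big)\le
\bbP_x^\eps\Big(\inf_{t\le T+1}r_{k-1}(V_t)<\eta\Big)+\frac{C''}{\log(1/2\delta)}\,.
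\]
It remains to let $\eps$, then $\delta$, then $\eta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Existence follows from (M1). Let $V$ be any solution started from $x\in\cO_\eps$, and let
$f\in C^\infty(\cS)$. Choose $\chi_m\in C_c^\infty(\cO)$ with $0\le\chi_m\le1$ and $\chi_m=1$ on
$\cO_{1/m}$. Then $\chi_mf$ is the restriction of an element of $\cD$.

We claim that $\cL(\chi_mf)\to\cL^\eps f$ boundedly on $\cO_\eps$. In the Landau case the two functions are
equal for large $m$. In the Boltzmann case, for large $m$, their difference involves only angles
$\theta\ge c\eps$, which have finite $\beta$-measure. Moreover $M_{ij}^\theta\ind_\cA=0$ on $\cO$, because
$|z_{ij}|$ is preserved and each new velocity has a non-atomic law. The claim follows by dominated
convergence.

Consequently,
\[
(\ind_\cO f)(V_{t\wedge\tau_\eps})-\int_0^{t\wedge\tau_\eps}\cL^\eps f(V_s)\,\dd s
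\]
is a martingale. The choice $f=1$ shows that $V_{t\wedge\tau_\eps}\in\cO$ almost surely, so the indicator
can be removed. By (M3) and Lemma~\ref{lem:smooth}, the process $V$ stopped at $\tau_\eps$ has the same law
as under $\bbP_x^\eps$. By Proposition~\ref{prop:nohit}, $\tau_\eps\uparrow\infty$ almost surely. This proves
uniqueness in law and the absence of coincidences. It also shows that
\begin{equation}\label{eq:TV}
\bbP^\eps_x\to\bbP_x\quad\text{in total variation on each interval $[0,T]$, for $x\in\cO$.}
\end{equation}

Finally, the coefficients of~\eqref{eq:SDE} are smooth outside $\cA$. So there is a pathwise unique strong
solution up to the time $\lim_{\eps\downarrow0}\tau_\eps$, and it stays on $\cS$ by It\^o's formula. Stopped at
$\tau_\eps$, it has the law identified above. Hence it is global.
\end{proof}

\subsection{Arbitrary initial velocities: proof of Theorem~\ref{thm:all}}

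In this subsection we consider the Landau case. The key estimate is the following. Its proof is given in
Section~\ref{sec:osc}.

\begin{proposition}\label{prop:osc}
For each $x\in\cS$, there are neighbourhoods $(W_r)_{0<r\le r_0}$ of $x$ and constants $C,a>0$ such that,
for $0<\eps\le r\le r_0$ and $u\in C^\infty(\cS)$,
\[
\osc_{W_r}u\le Cr^a\big(\|u\|_\infty+\|\cL^\eps u\|_\infty\big)\,.
\]
\end{proposition}

We also need to know that solutions cannot stay in $\cA$.

\begin{lemma}\label{lem:sticky}
Every solution on $\cS$ satisfies $\int_0^\infty\ind_\cA(V_s)\dd s=0$ almost surely.
\end{lemma}

\begin{proof}
Let $x\in\cS\cap\cA$, and let $\pi$ be its partition into groups of equal velocities. It has at least two
blocks, and one of them is not a singleton. Let $f:=\varphi(|v-x|^2)R_\pi(v)$, where $\varphi\ge0$ is smooth,
equal to $1$ near $0$, and has small support. Then $f\in\cD$ by~\eqref{eq:inv}. For small $\eps$, the function
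$\Gamma(f):=\Gamma^\eps(f)$ does not depend on $\eps$. Since $f$ is smooth and non-negative, $\Gamma(f)\le Cf$.

The functions $g_\delta:=\delta(1-e^{-f/\delta})$ belong to $\cD$ and tend uniformly to $0$, while
\[
\cL g_\delta=e^{-f/\delta}\big(\cL f-\delta^{-1}\Gamma(f)\big)\longrightarrow\ind_{\{f=0\}}\cL f
\qquad\text{boundedly, as }\delta\downarrow0\,.
\]
Hence $\bbE\int_0^t(\ind_{\{f=0\}}\cL f)(V_s)\dd s=0$ for all $t$. The integrand is non-negative, and
by~\eqref{eq:QR} it is positive on $H_\pi$ in a neighbourhood of $x$. So $V$ spends no time in this part of
$H_\pi$. Countably many such sets cover $\cS\cap\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $f\in C^\infty(\cS)$ and $T>0$. By Lemma~\ref{lem:smooth}, the function
$u^\eps(v):=\int_0^T\bbE^\eps_vf(V_t)\dd t$ is smooth, with $\|u^\eps\|_\infty\le T\|f\|_\infty$ and
$\|\cL^\eps u^\eps\|_\infty\le2\|f\|_\infty$. By~\eqref{eq:TV}, it converges on $\cO$ to
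$u(v):=\int_0^T\bbE_vf(V_t)\dd t$. By Proposition~\ref{prop:osc}, for each $x\in\cS$ the oscillation of $u$ on
$W_r\cap\cO$ tends to $0$ with $r$. Since $\cO$ is dense, $u$ extends to a continuous function on $\cS$.

Let $V$ be any solution on $\cS$. By Lemma~\ref{lem:sticky}, for almost every $s>0$ we have $V_s\in\cO$ almost
surely. For such $s$, we condition on the past and apply Theorem~\ref{thm:distinct}. This shows that $V$
avoids $\cA$ after time $s$, and that
\[
\bbE\int_s^{s+T}f(V_t)\,\dd t=\bbE\,u(V_s)\,.
\]
Letting $s\downarrow0$, we get $\int_0^T\bbE f(V_t)\dd t=\bbE\,u(V_0)$. By right-continuity, the
one-dimensional marginals of $V$ are thus determined by its initial law. Uniqueness and the Markov property
follow from (M2), on $\cS$ and therefore on $\R^{dN}$.

By (M1) and uniqueness, $x\mapsto\bbP_x$ is continuous and $\bbP_x^\eps\to\bbP_x$ weakly. The paths are
continuous because this property is preserved by limits in the Skorokhod space.
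\end{proof}

\subsection{Control of the oscillations: proof of Proposition~\ref{prop:osc}}\label{sec:osc}

Fix $x\in\cS$. Let $E:=\{y:\sum_iy_i=0,\ \langle x,y\rangle=0\}$ be the tangent space at $x$, and let $B_\varrho$
be its open ball of radius $\varrho$. (From now on, $y$ denotes a point of $E$.) Given an orthogonal
decomposition $E=E_1\oplus E_2\oplus E_3$ and $\omega\in[1,2)$, let $D_r$ be the linear map equal to $r$,
$r^\omega$ and $r^2$ on the three factors. We use the charts
\[
\Psi_r(y):=\sqrt{1-|D_ry|^2}\;x+D_ry\,,\qquad y\in\overline B_2,\quad r\le\tfrac14\,,
\]
and we set $W_r:=\Psi_r(B_1)$. Let $\tL$ and $\tG$ be $r^2\cL^\eps$ and $r^2\Gamma^\eps$, read in this chart.
The identities~\eqref{eq:ibp} hold for $\tL,\tG$ and compactly supported test functions, with the measure
$\dd\tilde\mu:=(1-|D_ry|^2)^{-1/2}\dd y$. Its density lies in $[1,2]$.

\begin{lemma}\label{lem:fields}
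One can choose the decomposition, the exponent $\omega$, and finitely many smooth vector fields $Z_q^r$ on
$\overline B_2$, so that the following holds for small $r$ and all $\eps\le r$.
\begin{itemize}
\item[(a)] As $r\downarrow0$, the $Z^r_q$ converge in $C^\infty(\overline B_2)$ to fields $Z_q^0$ which, together
with their first brackets, span $E$ at every point.
\item[(b)] On $B_1$, we have $\tG(u)\ge c\sum_q(Z_q^ru)^2$ for all $u$.
\item[(c)] On $B_1$, we have $\tG(|y|^2)\le C$.
\end{itemize}
Here $c,C>0$ do not depend on $r,\eps$. For $r>0$, each $Z_q^r$ is a constant multiple of some $X_{ij}^{kl}$
read in the chart.
\end{lemma}

We prove this in Appendix~\ref{app:fields}. In Appendix~\ref{app:kohn} we deduce from (a) that, for small $r$
and every Lipschitz function $g$ with compact support in $B_1$,
\begin{equation}\label{eq:kohn}
\|g\|_{H^{1/2}}^2\le C\Big(\sum_q\|Z_q^rg\|_{L^2}^2+\|g\|_{L^2}^2\Big)\,.
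\end{equation}
The left-hand side controls $\|g\|^2_{L^p}$, where $p:=2n/(n-1)>2$. All cut-off functions below are smooth
functions of $|y|^2$, so that (c) applies to them.

\begin{lemma}\label{lem:DG}
There is $c_0>0$ such that, for small $r$ and $\eps\le r$, the following holds. If $h$ is smooth on $B_1$, with
$0\le h\le1$, $\tL h\ge-1$ and $|\{h>\frac14\}|\le c_0$, then $h\le\frac12$ on $B_{1/4}$.
\end{lemma}

\begin{proof}
For $m\ge0$, let $k_m:=\frac12-2^{-m-2}$, $\varrho_m:=\frac14+2^{-m-2}$ and
$a_m:=|B_{\varrho_m}\cap\{h>k_m\}|$. Take a cut-off function $0\le\varphi\le1$, supported in $B_{\varrho_m}$ and
equal to $1$ on $B_{\varrho_{m+1}}$, with $\tG(\varphi)\le C4^m$. Let $g:=(h-k_m)_+$. Testing $\tL h\ge-1$ against
$\varphi^2g$ and using the Cauchy--Schwarz inequality, we get
\[
\int\varphi^2\tG(g)\,\dd\tilde\mu\le4\int g^2\tG(\varphi)\,\dd\tilde\mu+2\int\varphi^2g\,\dd\tilde\mu\le C4^ma_m\,.
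\]
Hence $\int\tG(\varphi g)\dd\tilde\mu\le C4^ma_m$. By (b) and~\eqref{eq:kohn},
\[
4^{-m-3}a_{m+1}^{2/p}\le\|\varphi g\|_{L^p}^2\le C4^ma_m\,.
\]
Thus $a_{m+1}\le(C16^ma_m)^{p/2}$. Since $p>2$, this forces $a_m\to0$ if $a_0$ is small enough.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\delta\in(0,\frac12)$ and $r_0>0$ such that, for $\eps\le r\le r_0$, every smooth $u$ on $B_1$ with
$0\le u\le1$ and $|\tL u|\le\delta$ satisfies $\osc_{B_{1/4}}u\le1-\delta$.
\end{lemma}

\begin{proof}
We combine Moser's logarithmic test function with a compactness argument. If the statement fails, there are
counterexamples $u_m$ with $\delta_m\to0$ and $\eps_m\le r_m\to0$. Both $u_m$ and $1-u_m$ take a value smaller
than $\delta_m$ in $B_{1/4}$. Exchanging them if necessary, we may assume that
$|\{u_m\ge\frac12\}|\ge\frac12|B_1|$. Set
\[
L_m:=\log\frac{1+\delta_m}{\delta_m}\,,\qquad h_m:=\frac1{L_m}\log\frac{1+\delta_m}{u_m+\delta_m}\in[0,1]\,.
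\]
Then $L_m\to\infty$ and $\sup_{B_{1/4}}h_m\ge1-(\log2)/L_m$. By~\eqref{eq:ibp},
\[
\tL h_m\ge L_m\tG(h_m)-L_m^{-1}\,.
\]
We test this inequality against $\varphi^2$, where $\varphi$ is a cut-off function supported in $B_1$. By the
Cauchy--Schwarz inequality,
\[
\int\varphi^2\tG(h_m)\,\dd\tilde\mu\le L_m^{-2}\int\big(4\tG(\varphi)+2\varphi^2\big)\dd\tilde\mu\longrightarrow0\,.
\]
By (b), \eqref{eq:kohn} and Rellich's theorem, a subsequence of $(h_m)$ converges locally in $L^2$ to some
function $h$. It converges in $L^2(B_1)$ because it is bounded. By (a) and (b), $Z_q^0h=0$ in the sense of
distributions for all $q$. The brackets also annihilate $h$, so $h$ is constant. On $\{u_m\ge\frac12\}$ we
have $h_m\le(\log2)/L_m$, so this constant is $0$. Lemma~\ref{lem:DG} now gives $h_m\le\frac12$ on $B_{1/4}$ for
large $m$ in the subsequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
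Assume that $\|u\|_\infty+\|\cL^\eps u\|_\infty\le1$, and let $M(r):=\max(\osc_{W_r}u,\,r^2/\delta)$. For
$\eps\le r\le r_0$, Lemma~\ref{lem:decay} applies to $(u\circ\Psi_r-\inf_{W_r}u)/M(r)$. Since
$W_{r/4}\subset\Psi_r(B_{1/4})$, we get $M(r/4)\le(1-\delta)M(r)$. The sets $W_r$ increase with $r$, so iterating
gives the result, with $4^{-a}=1-\delta$.
\end{proof}

\subsection{The master equation: proof of Theorem~\ref{thm:master}}

By conditioning on $V_0$, Theorems~\ref{thm:distinct} and~\ref{thm:all} show that the solution with initial law
$\nu_0$ is unique in law. Its marginals solve~\eqref{eq:master}, and (M4) gives (i). For $f\in\cD$, the function
$Q_{ij}f$ is bounded and has compact support in $\{z_{ij}\ne0\}$. So the regularised generators applied to $f$
converge uniformly to $\cL f$, and (M1) gives (ii).

Let us prove (iii). By Lemma~\ref{lem:fields}, the $X_{ij}^{kl}$ and their first brackets span the tangent space
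at every point of $\cS$. Also, $\alpha_\eps(|z_{ij}|)\ge2^\gamma$ on $\cS$. Using~\eqref{eq:kohn} in finitely many
fixed charts and a partition of unity, we obtain
\[
\|g\|^2_{H^{1/2}(\cS)}\le C\Big(\sum\|X_{ij}^{kl}g\|_2^2+\|g\|_2^2\Big)\,,\qquad
\sum\|X_{ij}^{kl}g\|_2^2\le C\int\Gamma^\eps(g)\,\dd\mu\,.
\]
The first inequality and Rellich's theorem give $\operatorname{Var}_\mu(g)\le C\sum\|X_{ij}^{kl}g\|_2^2$, since only
constants are annihilated by all the fields. So the symmetric Markov semigroups $P_t^\eps$ satisfy a Poincar\'e
inequality and a Sobolev inequality with exponent $p=2n/(n-1)$, uniformly in $\eps$. The Sobolev inequality
implies $\|P_t^\eps\|_{L^1\to L^\infty}\le Ct^{-n}$ for $t\le1$, see~\cite[\S2.4]{Dav}. Writing
$P_t^\eps-\mu=P^\eps_{1/2}(P^\eps_{t-1}-\mu)P^\eps_{1/2}$, we then get
$\|P_t^\eps-\mu\|_{L^1\to L^\infty}\le Ce^{-\lambda t}$ for $t\ge1$. These bounds pass to the limit, because
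$\nu_0P^\eps_t\to\nu_t$ weakly by (ii) and the continuity of the paths. \qed

\appendix

\section{Calculations for Lemma~\ref{lem:fields}}\label{app:fields}

Write $i\sim j$ if $x_i=x_j$. There are at least two classes, since $x\in\cS$. Let $\mathbf e_{ij}\in\R^N$ have
entries $1$ at $i$, $-1$ at $j$, and $0$ elsewhere, and let $(e_k)$ be the basis of $\R^d$. As a vector,
\[
X_{ij}^{kl}(v)=\mathbf e_{ij}\otimes(z_{ij}^ke_l-z_{ij}^le_k)\,.
\]
In the chart $\Psi_r$, a field $X$ becomes $\widehat X(y):=D_r^{-1}P_EX(\Psi_r(y))$, where $P_E$ is the orthogonal
projection on $E$. By~\eqref{eq:alpha}, on $W_r$ and for $\eps\le r$ small,
\begin{equation}\label{eq:rates}
c\le\alpha_\eps(|z_{ij}|)\le C\quad\text{if }i\not\sim j\,,\qquad
|z_{ij}|\le2r\ \text{ and }\ \alpha_\eps(|z_{ij}|)\ge(2r)^\gamma\quad\text{if }i\sim j\,.
\end{equation}

\paragraph{When the $x_i$ are not on a line.}
Take $E_1=E$, so that $D_r=r$. Let the $Z_q^r$ be the fields $r\widehat X_{ij}^{kl}$ with $i\not\sim j$. They
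converge to the constant fields $X_{ij}^{kl}(x)$. Property (b) follows from~\eqref{eq:rates}. So does (c), because
the $(i,j)$-rotations with $i\sim j$ fix $x$ and therefore preserve $|y|^2$.

For (a), let $y\in E$ be orthogonal to all the limit fields. This means that $y_i-y_j=\lambda_{ij}(x_i-x_j)$ for
some real $\lambda_{ij}$, whenever $i\not\sim j$. Choose $x_i,x_j,x_m$ not on a line. Summing around this triangle
shows that $\lambda_{ij}=\lambda_{jm}=\lambda_{mi}=:\lambda$. Subtract from $y$ the vector $\lambda x$ and a
translation, so that the result $y'$ vanishes at $i,j,m$. For any index $i'$, two of the vectors $x_{i'}-x_i$,
$x_{i'}-x_j$, $x_{i'}-x_m$ are linearly independent, and $y'_{i'}$ is parallel to both. Hence $y'=0$. So $y$ is a
combination of $x$ and a translation, and $y=0$ because $y\in E$.

\paragraph{When the $x_i$ are on a line.}
The form $\Gamma^\eps$ and the span of the fields do not depend on the orthonormal basis of $\R^d$. So we may assume
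that $x=t\otimes e_1$ with $t\in\R^N$. Let $G_2\subset\R^N$ consist of the vectors with zero sum on each class. Let
$G_3$ consist of the vectors which are constant on each class and orthogonal to $(1,\dots,1)$ and $t$. Denote by
$P_2,P_3$ the orthogonal projections on these spaces. We take
\[
E_1:=\{y\in E: y_i^1=0\ \forall i\}\,,\quad E_2:=G_2\otimes e_1\,,\quad E_3:=G_3\otimes e_1\,,\quad
\omega:=\max\big(1,\,2+\tfrac\gamma2\big)\,.
\]
The fields $Z_q^r$ are the following ones, for $2\le l\le d$:
\begin{align*}
Z_{ij}^l&:=r\widehat X_{ij}^{1l}=z^1_{ij}\;\mathbf e_{ij}\otimes e_l
-(y_i^l-y_j^l)\,\big(r^{2-\omega}P_2+P_3\big)\mathbf e_{ij}\otimes e_1&&\text{if }i\not\sim j\,,\\
Z_{ij}^l&:=r^{\omega-1}\widehat X_{ij}^{1l}=r^{2\omega-2}(y_i^1-y_j^1)\;\mathbf e_{ij}\otimes e_l
-(y_i^l-y_j^l)\;\mathbf e_{ij}\otimes e_1&&\text{if }i\sim j\,.
\end{align*}
Here $z^1_{ij}$ is evaluated at $\Psi_r(y)$, and it tends to $t_i-t_j$ in $C^\infty$. Property (b) follows
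from~\eqref{eq:rates}, because $r^{2+\gamma}\ge r^{2\omega-2}$.

\smallskip\noindent
\emph{Proof of (a).} Since $1\le\omega<2$, all the fields converge. We compute with their limits. If $i,j,m$ lie in
three different classes, then
\[
[Z_{ij}^l,Z_{im}^l]=P_3\big((t_i-t_m)\mathbf e_{ij}-(t_i-t_j)\mathbf e_{im}\big)\otimes e_1\,.
\]
A vector $s\in G_3$ orthogonal to all of these satisfies $(t_i-t_m)(s_i-s_j)=(t_i-t_j)(s_i-s_m)$. It is then an
affine function of $t$, so it is zero. Hence these brackets span $E_3$. (With two classes, $E_3=\{0\}$.)

Modulo $E_3$, the fields with $i\not\sim j$ are $(t_i-t_j)\mathbf e_{ij}\otimes e_l$. They span $E_1$, because the
graph of the pairs $i\not\sim j$ is connected. Finally, if $i\sim j$, $i\ne j$ and $m\not\sim i$, then
\[
[Z_{im}^l,Z_{ij}^l]=-(t_i-t_m)\,\mathbf e_{ij}\otimes e_1\quad\text{modulo }E_3\,,
\]
and these vectors span $E_2$.

\smallskip\noindent
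\emph{Proof of (c).} If $i\not\sim j$, all the fields $r\widehat X_{ij}^{kl}$ are bounded. For $k=1$ this is the
formula above, and for $k\ge2$ the vector $X_{ij}^{kl}$ belongs to $E_1$. By~\eqref{eq:rates}, these pairs give a
bounded contribution.

If $i\sim j$, then $X_{ij}^{kl}$ is an antisymmetric linear map which vanishes on $x$ and on $E_3$ and takes its
values in $E_1\oplus E_2$. When $\gamma\le-2$ we have $\omega=1$, so this map commutes with $D_r$. Then
$\widehat X_{ij}^{kl}|y|^2=0$, and the pair contributes nothing, however large its rate is. When $-2<\gamma<0$,
we use~\eqref{eq:alpha} and $|z_{ij}|\le2r$ to get
\[
r^2\alpha_\eps(|z_{ij}|)\,|\widehat X_{ij}^{kl}|^2\le Cr^{2-2\omega}|z_{ij}|^{\gamma+2}\le Cr^{4+\gamma-2\omega}=C\,.
\]
This completes the proof of Lemma~\ref{lem:fields}. \qed

\section{The subelliptic inequality~\eqref{eq:kohn}}\label{app:kohn}

We recall Kohn's argument~\cite{Koh}, in order to check that the constant does not depend on $r$. Multiply the
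fields by a fixed cut-off function, equal to $1$ on $B_{3/2}$ and supported in $B_2$. Let
$\Lambda:=(1-\Delta)^{1/2}$ on $E$. For two of the fields $Z,Z'$, set $A:=\Lambda^{-1}[Z,Z']$. Then
\[
\|[Z,Z']g\|^2_{H^{-1/2}}=\langle Z'g,Z^*Ag\rangle-\langle Zg,Z'^*Ag\rangle\,.
\]
The operators $A$, $[Z,A]$ and $Z+Z^*$ have order $0$. Their norms on $L^2$ are controlled by finitely many
derivatives of the fields, so they are bounded uniformly in $r$. Hence $\|Z^*Ag\|_2\le C(\|Zg\|_2+\|g\|_2)$, and
similarly for $Z'$. This gives
\[
\|[Z,Z']g\|_{H^{-1/2}}\le C\big(\|Zg\|_2+\|Z'g\|_2+\|g\|_2\big)\,.
\]
By Lemma~\ref{lem:fields}(a), for small $r$ each coordinate derivative is, on $B_{3/2}$, a combination of the fields
and their first brackets, with coefficients bounded in $C^\infty$ uniformly in $r$. Since
$\|g\|_{H^{1/2}}\le C(\|g\|_2+\|\nabla g\|_{H^{-1/2}})$, we obtain~\eqref{eq:kohn} for smooth $g$. The Lipschitz case
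follows by approximation. \qed

\end{document}
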